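\documentclass[10pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.6cm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{assumption}{Assumption}[section]
\newtheorem{assumptionabc}{Assumption}[assumption]
\renewcommand{\theassumptionabc}{\theassumption.\alph{assumptionabc}}
\newtheorem{remark}{Remark}[section]
\newcommand{\dth}{{d_{\theta}}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cS}{\mathcal{S}}

\begin{document}

\title{A Short Proof of the Asymptotic Bias Bounds\\
for Stochastic Gradient Search}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{quote}\small
{\bfseries Abstract.}
The theorem of Tadi\'c and Doucet on stochastic gradient search with a
persistent bias is given a short proof. The noise is removed by one explicit
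change of variables. The bounds on the objective values and on the gradient are
then read off together from a single differential inequality. The theory of
set-valued dynamical systems is not used, and the required case of Yomdin's
theorem is derived directly from the area formula and B\'ezout's inequality.
The only advanced results quoted are the {\L}ojasiewicz inequalities, which are
needed just for analytic objective functions.

\smallskip
{\bfseries Keywords.}
Stochastic gradient search, biased gradient estimation, Lyapunov functions,
chain-recurrence, near-critical values.

\smallskip
{\bfseries AMS Subject Classification.} Primary 62L20; Secondary 90C15, 58K05.
\end{quote}

\section{Introduction}

Gradient estimators obtained by discounting, truncation or particle
approximation carry a systematic error which does not fade as the algorithm runs.
A gradient search driven by such an estimator need not converge, and one would
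like to know how far from stationarity it can remain. Tadi\'c and Doucet
\cite[Theorem 2.1]{td} answered this question for objective functions with
arbitrary sets of stationary points. They showed that the iterates approach a
neighborhood of the chain-recurrent set which shrinks with the bias. For smooth
and analytic objective functions, they obtained bounds which are powers of the
bias.

Their proof has two separate parts. The qualitative statement is deduced from
the limit set theorem \cite{bhs1} and the perturbation theorem \cite{bhs2} for
differential inclusions. The quantitative statements rest on three lemmas about
the discrete recursion: Taylor estimates over time windows, an upper bound on
the oscillation of the objective values, and a lower bound on the same
oscillation. These lemmas are combined with Yomdin's quantitative Sard theorem
\cite{yomdin} and the {\L}ojasiewicz inequalities. Later work has changed the
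setting rather than shortened this argument. Nguyen and Yin \cite{ny} extend the
qualitative statement to discontinuous dynamics, again through \cite{bhs2}.
Bolte, Le, Moulines and Pauwels \cite{blmp} obtain power bounds for
deterministic subgradient methods and semialgebraic functions, by way of
invariant sets of a differential inclusion. Paul, Shenoy and Mahindrakar
\cite{psm} assume input-to-state stability.

Here, all three parts of the theorem are proved by a more direct route. The
iterates are first replaced with one Lipschitz curve which has the same limit
points and satisfies $\|\dot x+\nabla f(x)\|\leq\gamma$, where $\gamma$ is any
number exceeding the bias. The qualitative statement then follows from
Gronwall's inequality. For the quantitative statements, we observe that each of
the functions
\begin{align}\label{V}
	V_{\lambda}(\theta)=f(\theta)+\frac{\lambda}{2C}
	\big(\|\nabla f(\theta)\|-2\gamma\big)_{+}^{2},
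	\qquad 0\leq\lambda\leq 1,
\end{align}
decreases along the curve wherever $\|\nabla f\|>2\gamma$, and equals $f$
elsewhere ($C$ is a Lipschitz constant of $\nabla f$). Hence, all limit values
of these functions are near-critical values of $f$. Varying the limit point
bounds the oscillation of $f$, and varying $\lambda$ bounds the gradient. What
remains is to measure the set of near-critical values, and this is done without
quoting Yomdin's theorem.

The theorem is stated in Section \ref{main}, where the sources of the individual
ideas are also identified. Its first part is proved in Section \ref{parti} and
the other two in Section \ref{partii}. The appendix concerns the reading of one
hypothesis and is not used in the proof.

\section{Main Results}\label{main}

The object of study is the recursion
\begin{align}\label{alg}
	\theta_{n+1}=\theta_{n}-\alpha_{n}(\nabla f(\theta_{n})+\xi_{n}),
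	\qquad n\geq 0,
\end{align}
where $f:\mathbb{R}^{\dth}\to\mathbb{R}$ is differentiable, the step-sizes
$\alpha_{n}$ are positive numbers, and $\theta_{0},\xi_{0},\xi_{1},\dots$ are
random vectors on a common probability space.

We keep the notation of \cite{td}. Norms $\|\cdot\|$ and distances
$d(\cdot,\cdot)$ are Euclidean, and
\begin{align*}
	a(n,t)=\max\Big\{k\geq n:\sum_{i=n}^{k-1}\alpha_{i}\leq t\Big\},
	\qquad
	\cS=\{\theta:\nabla f(\theta)=0\}.
\end{align*}
The solution of $d\theta/dt=-\nabla f(\theta)$ started at $\vartheta$ is written
$\pi(\cdot\,;\vartheta)$. A point $y$ belongs to the chain-recurrent set $\cR$
if, for all $\delta,T>0$, one can find $N\geq 1$, times
$\tau_{1},\dots,\tau_{N}\geq T$ and points $\vartheta_{1},\dots,\vartheta_{N}$
with
\begin{align}\label{chain}
	\|\vartheta_{1}-y\|\leq\delta,\qquad
	\|\pi(\tau_{N};\vartheta_{N})-y\|\leq\delta,\qquad
	\|\vartheta_{j+1}-\pi(\tau_{j};\vartheta_{j})\|\leq\delta
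	\quad(1\leq j<N).
\end{align}

\begin{assumption}\label{a1}
$\alpha_{n}\to 0$ and $\sum_{n}\alpha_{n}=\infty$.
\end{assumption}

\begin{assumption}\label{a2}
$\xi_{n}=\zeta_{n}+\eta_{n}$, where, for each $t>0$,
\begin{align}\label{noise}
	\lim_{n\to\infty}\max_{n\leq k<a(n,t)}
	\Big\|\sum_{i=n}^{k}\alpha_{i}\zeta_{i}\Big\|=0,
	\qquad
	\eta:=\limsup_{n\to\infty}\|\eta_{n}\|<\infty
\end{align}
almost surely on $\{\sup_{n}\|\theta_{n}\|<\infty\}$.
\end{assumption}

\stepcounter{assumption}

\begin{assumptionabc}\label{a3a}
$\nabla f$ is locally Lipschitz continuous.
\end{assumptionabc}

\begin{assumptionabc}\label{a3b}
For some integer $p>\dth$, $f$ has locally bounded derivatives of order $p$.
\end{assumptionabc}

\begin{assumptionabc}\label{a3c}
$f$ is real-analytic.
\end{assumptionabc}

Each of the last three assumptions implies the preceding one. For a compact set
$Q$, let $\Lambda_{Q}$ be the event that $\theta_{n}\in Q$ for all but finitely
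many $n$.

\begin{theorem}[Tadi\'c and Doucet]\label{thm}
Let Assumptions \ref{a1} and \ref{a2} hold, and let $Q\subset\mathbb{R}^{\dth}$
be compact. The inequalities below hold almost surely on $\Lambda_{Q}$, with
$\psi_{Q}$, $K_{Q}$, $L_{Q}$, $r_{Q}$ determined by $f$ and $Q$ alone.
\begin{enumerate}
\item[(i)]
Under Assumption \ref{a3a}, there is a non-decreasing
$\psi_{Q}:[0,\infty)\to[0,\infty)$ with
$\lim_{t\to 0}\psi_{Q}(t)=\psi_{Q}(0)=0$ such that
\begin{align*}
	\limsup_{n\to\infty}d(\theta_{n},\cR)\leq\psi_{Q}(\eta).
\end{align*}
\item[(ii)]
Under Assumption \ref{a3b}, there is $K_{Q}\in(0,\infty)$ such that, with
$q=(p-\dth)/(p-1)$,
\begin{align*}
	\limsup_{n\to\infty}\|\nabla f(\theta_{n})\|\leq K_{Q}\eta^{q/2},
	\qquad
	\limsup_{n\to\infty}f(\theta_{n})-\liminf_{n\to\infty}f(\theta_{n})
	\leq K_{Q}\eta^{q}.
\end{align*}
\item[(iii)]
Under Assumption \ref{a3c}, there are $L_{Q}\in(0,\infty)$ and $r_{Q}\in(0,1)$
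such that
\begin{gather*}
	\limsup_{n\to\infty}\|\nabla f(\theta_{n})\|\leq L_{Q}\eta^{1/2},
	\qquad
	\limsup_{n\to\infty}d(f(\theta_{n}),f(\cS))\leq L_{Q}\eta,
	\\
	\limsup_{n\to\infty}d(\theta_{n},\cS)\leq L_{Q}\eta^{r_{Q}}.
\end{gather*}
\end{enumerate}
\end{theorem}

\begin{remark}\label{conv}
Two points left implicit in \cite{td} are made explicit here. First, the
distance to the empty set is taken to be $1$. With the value $\infty$, the
distance bounds would fail for $f(\theta)=\theta$, $\xi_{n}=\eta_{n}=-1$.
Second, \cite{td} words Assumption \ref{a3b} as ``$p$-times differentiable''.
Local boundedness of the derivatives, which holds for every $f\in C^{p}$, is
needed there in order to apply Yomdin's theorem. The appendix shows that Part
(ii) is false without it.
\end{remark}

\begin{remark}
Inequalities of {\L}ojasiewicz type cannot be avoided in Part (iii). Applied to
$\theta_{n}=\theta\in Q$, $\zeta_{n}=0$, $\eta_{n}=-\nabla f(\theta)$, that part
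asserts $d(\theta,\cS)\leq L_{Q}\|\nabla f(\theta)\|^{r_{Q}}$ and
$d(f(\theta),f(\cS))\leq L_{Q}\|\nabla f(\theta)\|$.
\end{remark}

Several ingredients of the proof have precedents. Lemma \ref{path} is a
continuous-time form of the observation of Wang, Chong and Kulkarni \cite{wck}
that noise satisfying the Kushner--Clark condition splits into a vanishing and
a summable part. Cutting a perturbed trajectory into a chain, as in Lemma
\ref{recur}, is the classical argument for the unbiased case; see Bena\"im
\cite{benaim}. Controlling the oscillation of $f$ by the measure of its
near-critical values is the idea of \cite{td}. The case $\lambda=0$ of Lemma
\ref{lyap} appears in \cite[Section 3]{blmp}, and Lyapunov arguments for
persistent errors go back at least to Solodov and Zavriev \cite{sz}. Proposition
\ref{yom}, including its reduction to Taylor polynomials, is due to Yomdin
\cite{yomdin}. The proofs of it known to us use semialgebraic selection or
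parametrization; see also \cite{burguet,lrt}. Bounding a volume by counting
solutions with B\'ezout's inequality is a standard device; see, e.g.,
\cite{lotz}. The two steps which we have not found in earlier work are the use of
the family (\ref{V}) and the penalized minimization in Lemma \ref{poly}. A reader
content to quote Yomdin's theorem, as \cite{td} does, may skip that lemma and the
proof of Proposition \ref{yom}.

\section{Proof of Part (i) of Theorem \ref{thm}}\label{parti}

Assumptions \ref{a1}, \ref{a2} and \ref{a3a} are in force in this section and the
next. Fix a closed ball $B$ whose interior contains $Q$. Let $B'$ be the
concentric closed ball with radius larger by one, and let $C>0$ be a Lipschitz
constant of $\nabla f$ on $B'$. For $\gamma>0$, a \emph{$\gamma$-path} is a
Lipschitz curve $x:[0,\infty)\to B$ such that
\begin{align*}
	\|\dot x(t)+\nabla f(x(t))\|\leq\gamma\qquad\text{for almost all }t.
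\end{align*}
Limit points of a path are understood as $t\to\infty$.

\begin{lemma}\label{path}
Almost surely on $\Lambda_{Q}$, there is for every $\gamma>\eta$ a $\gamma$-path
with the same limit points as $\{\theta_{n}\}$.
\end{lemma}

\begin{proof}
Fix a sample in $\Lambda_{Q}$ for which (\ref{noise}) holds with $t=2$. Put
$t_{n}=\sum_{i<n}\alpha_{i}$. Let $Z$ and $Y$ be linear on each
$[t_{n},t_{n+1}]$, with $Z(t_{n})=\sum_{i<n}\alpha_{i}\zeta_{i}$ and
$Y(t_{n})=\theta_{n}+Z(t_{n})$. Since $t_{n+1}+1\leq t_{a(n,2)}$ for large $n$,
(\ref{noise}) gives $\sup_{0\leq s\leq 1}\|Z(t+s)-Z(t)\|\to 0$ as $t\to\infty$.
Define
\begin{align*}
	x(t)=Y(t)-\int_{t}^{t+1}Z(s)\,ds.
\end{align*}
Then $x(t_{n})-\theta_{n}=\int_{0}^{1}(Z(t_{n})-Z(t_{n}+s))\,ds\to 0$, and, by
(\ref{alg}),
\begin{align*}
	\dot x(t)=-\nabla f(\theta_{n})-\eta_{n}-(Z(t+1)-Z(t)),
	\qquad t_{n}<t<t_{n+1}.
\end{align*}
So $\dot x$ is bounded and, as $\alpha_{n}\to 0$, we have
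$x(t)-\theta_{n}\to 0$ uniformly over $t\in[t_{n},t_{n+1}]$. Therefore $x$ has
the same limit points as $\{\theta_{n}\}$, eventually stays in $B$, and
satisfies $\|\dot x+\nabla f(x)\|\leq\|\eta_{n}\|+o(1)$ on $(t_{n},t_{n+1})$.
A sufficiently late time shift of $x$ is the required path.
\end{proof}

\begin{lemma}\label{recur}
Let $\phi(\gamma)$ be the supremum of $d(y,\cR)$ over all limit points $y$ of all
$\gamma$-paths (zero if there are none). Then $\phi$ is bounded and
non-decreasing, and $\phi(\gamma)\to 0$ as $\gamma\to 0$.
\end{lemma}

\begin{proof}
Only the limit needs proof. If it is positive, there are $1/k$-paths $x_{k}$ with
limit points $y_{k}$ such that $\inf_{k}d(y_{k},\cR)>0$. Let $y\in B$ be a limit
point of $\{y_{k}\}$. We reach a contradiction by showing that $y\in\cR$.

Given $\delta\in(0,1)$ and $T>0$, choose $k$ so that $\|y_{k}-y\|<\delta/2$ and
$2Te^{2CT}/k<\delta/2$. Gronwall's inequality yields
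\begin{align*}
	\|\pi(\tau;x_{k}(s))-x_{k}(s+\tau)\|\leq\tau e^{C\tau}/k<\delta/2,
	\qquad s\geq 0,\quad 0\leq\tau\leq 2T
\end{align*}
(the bound itself keeps the solution inside $B'$ up to time $2T$). The path
$x_{k}$ comes within $\delta/2$ of $y$ at arbitrarily late times. Take two such
times at least $T$ apart, and divide the interval between them by points
$s_{0}<\dots<s_{N}$ into pieces with lengths
$\tau_{j}=s_{j}-s_{j-1}\in[T,2T]$. Then (\ref{chain}) holds with
$\vartheta_{j}=x_{k}(s_{j-1})$.
\end{proof}

\begin{proof}[Proof of Part (i) of Theorem \ref{thm}]
Set $\psi_{Q}(t)=\inf_{\gamma>t}\phi(\gamma)$. This function has the stated
properties by Lemma \ref{recur}. By Lemma \ref{path},
$\limsup_{n}d(\theta_{n},\cR)\leq\phi(\gamma)$ for every $\gamma>\eta$.
\end{proof}

\section{Proof of Parts (ii), (iii) of Theorem \ref{thm}}\label{partii}

Write $m$ for Lebesgue measure in any dimension and $U$ for the closed unit ball
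of $\mathbb{R}^{\dth}$. For $\varepsilon\geq 0$, the set of near-critical values
is
\begin{align*}
	A_{\varepsilon}=\{f(\theta):\theta\in B,\ \|\nabla f(\theta)\|\leq\varepsilon\}.
\end{align*}
As $B$ is compact, these sets are compact and decrease to $A_{\varepsilon_{0}}$
when $\varepsilon\downarrow\varepsilon_{0}$.

Two textbook facts about a polynomial map $\Phi:\mathbb{R}^{k}\to\mathbb{R}^{k}$
with Jacobian determinant $J$ are needed. The \emph{area formula}
\cite[Section 3.3]{eg} states that
$\int_{D}|J|\,dm=\int\#(D\cap\Phi^{-1}(w))\,dw$ for every Borel set $D$.
\emph{B\'ezout's inequality} \cite[Lemma 11.5.1]{bcr} states that the number of
solutions of $\Phi=w$ at which $J\neq 0$ is at most the product of the degrees of
the components of $\Phi$.

\begin{lemma}\label{poly}
Let $P$ be a real polynomial on $\mathbb{R}^{\dth}$ of degree less than $p$, and
let
\begin{align*}
	E(P)=\{t\in\mathbb{R}:|P(u)-t|\leq 1\text{ and }\|\nabla P(u)\|\leq 1
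	\text{ for some }u\in U\}.
\end{align*}
Then $m(E(P))\leq c_{0}:=8(1+4\dth)(2p)^{\dth}$.
\end{lemma}

\begin{proof}
For $(y,t)\in U\times E(P)$, the function
\begin{align*}
	u\mapsto\|u-y\|^{2}+(P(u)-t)^{2}+\|\nabla P(u)\|^{2}
\end{align*}
attains a minimum on $\mathbb{R}^{\dth}$, which is at most $4+1+1$. Let $u$ be a
minimizer and $s=t-P(u)$. Then $\|u\|$, $|s|$ and $\|\nabla P(u)\|$ are at most
$4$, and the first-order condition reads
\begin{align*}
	y=G(u,s):=u-s\nabla P(u)+\nabla^{2}P(u)\nabla P(u).
\end{align*}
Thus $U\times E(P)$ is contained in the image, under
$(u,s)\mapsto(G(u,s),P(u)+s)$, of the compact set
\begin{align*}
	D=\{(u,s):\|u\|\leq 4,\ |s|\leq 4,\ \|\nabla P(u)\|\leq 4,\ G(u,s)\in U\}.
\end{align*}
For a polynomial $h(u,s)$, let $J_{h}$ be the Jacobian determinant of $(G,h)$. A
determinant is linear in its last row, so
$J_{P+s}=J_{s}+\sum_{i}\partial_{i}P\,J_{u_{i}}$. If $h$ is one of the
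coordinates $s,u_{1},\dots,u_{\dth}$, then $(G,h)$ maps $D$ into
$U\times[-4,4]$. As the components of $G$ have degree at most $2p$, this map
takes each value at most $(2p)^{\dth}$ times on $\{J_{h}\neq 0\}$. The area
formula on $D\cap\{J_{h}\neq 0\}$ gives
$\int_{D}|J_{h}|\,dm\leq 8(2p)^{\dth}m(U)$. Using the area formula once more,
\begin{align*}
	m(U)\,m(E(P))\leq\int_{D}|J_{P+s}|\,dm
	\leq\int_{D}\Big(|J_{s}|+4\sum_{i}|J_{u_{i}}|\Big)dm
	\leq c_{0}\,m(U).\tag*{\qedhere}
\end{align*}
\end{proof}

\begin{proposition}\label{yom}
Under Assumption \ref{a3b}, there is $M<\infty$ such that
$m(A_{\varepsilon})\leq M\varepsilon^{q}$ for $0\leq\varepsilon\leq 1$.
\end{proposition}

\begin{proof}
By monotonicity, we may assume $\varepsilon>0$. Put
$\rho=\varepsilon^{1/(p-1)}$ and cover $B$ by at most $c_{1}\rho^{-\dth}$ balls
$z+\rho U$ with $z\in B$. On such a ball, the Taylor polynomial $T_{z}$ of $f$ at
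$z$ of degree $p-1$ satisfies $|f-T_{z}|\leq c_{2}\rho^{p}$ and
$\|\nabla f-\nabla T_{z}\|\leq c_{2}\rho^{p-1}$. Here $c_{1},c_{2}$ depend only
on $f$ and $B$. Let $\kappa=(c_{2}+1)\rho^{p}$ and
$P_{z}(u)=T_{z}(z+\rho u)/\kappa$. If $\theta=z+\rho u$ with $u\in U$ and
$\|\nabla f(\theta)\|\leq\varepsilon$, then $|P_{z}(u)-f(\theta)/\kappa|\leq 1$
and $\|\nabla P_{z}(u)\|\leq 1$. Hence the sets $\kappa E(P_{z})$ cover
$A_{\varepsilon}$, and Lemma \ref{poly} gives
$m(A_{\varepsilon})\leq c_{1}\rho^{-\dth}\kappa c_{0}
=c_{0}c_{1}(c_{2}+1)\varepsilon^{q}$.
\end{proof}

For real-analytic $f$, we quote the two {\L}ojasiewicz inequalities
\cite[Theorem 6.4, Remark 6.5, Proposition 6.8]{bm}. There are $N<\infty$ and
$\mu\in(0,1]$ such that
\begin{align}\label{loj1}
	d(\theta,\cS)\leq N\|\nabla f(\theta)\|^{\mu},\qquad\theta\in Q.
\end{align}
Each $z\in\cS$ has an open neighborhood $W_{z}$ and constants $N_{z}<\infty$,
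$\nu_{z}>1$ such that
\begin{align}\label{loj2}
	|f(\theta)-f(z)|\leq N_{z}\|\nabla f(\theta)\|^{\nu_{z}},
	\qquad\theta\in W_{z}.
\end{align}

\begin{proposition}\label{ana}
Under Assumption \ref{a3c}, there are $\varepsilon_{0}\in(0,1]$, $M<\infty$ and a
finite set $F\subseteq f(\cS)$ such that
$A_{\varepsilon}\subseteq F+[-M\varepsilon,M\varepsilon]$ for
$0\leq\varepsilon\leq\varepsilon_{0}$.
\end{proposition}

\begin{proof}
Cover the compact set $\cS\cap B$ by finitely many of the sets $W_{z}$, and let
$F$ consist of the corresponding values $f(z)$. The rest of $B$ is compact and
contains no stationary point, so $\|\nabla f\|>\varepsilon_{0}$ there for some
$\varepsilon_{0}\in(0,1]$. Now apply (\ref{loj2}).
\end{proof}

The next lemma contains all the dynamics needed for Parts (ii) and (iii).

\begin{lemma}\label{lyap}
Let $y$ be a limit point of a $\gamma$-path $x$, and let $V_{\lambda}$ be given
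by (\ref{V}). Then $V_{\lambda}(y)\in A_{2\gamma}$ for every $\lambda\in[0,1]$.
\end{lemma}

\begin{proof}
The functions $g(t)=\|\nabla f(x(t))\|$ and $v(t)=V_{\lambda}(x(t))$ are bounded
and Lipschitz. Almost everywhere,
\begin{align*}
	\frac{d}{dt}f(x)\leq-g(g-\gamma),
	\qquad
	|\dot g|\leq C\|\dot x\|\leq C(g+\gamma).
\end{align*}
If $g\leq 2\gamma$, then $v=f(x)\in A_{2\gamma}$. Consequently, at almost every
time at which $v\notin A_{2\gamma}$, we have $g>2\gamma$ and
\begin{align*}
	\dot v\leq-g(g-\gamma)+(g-2\gamma)(g+\gamma)=-2\gamma^{2}.
\end{align*}
Let $h=d(\cdot,A_{2\gamma})$ and let $H$ be a primitive of $h$. Then
$\frac{d}{dt}H(v)\leq-2\gamma^{2}h(v)$ almost everywhere. Since $H(v)$ is
bounded, $h(v)$ is integrable on $[0,\infty)$. Being also Lipschitz, it tends to
zero. Thus $h(V_{\lambda}(y))=0$.
\end{proof}

\begin{proposition}\label{core}
Almost surely on $\Lambda_{Q}$,
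\begin{align*}
	\Big[\liminf_{n\to\infty}f(\theta_{n}),\,\limsup_{n\to\infty}f(\theta_{n})\Big]
	\subseteq A_{2\eta},
	\qquad
	\limsup_{n\to\infty}\|\nabla f(\theta_{n})\|
	\leq 2\eta+\sqrt{2C\,m(A_{2\eta})}.
\end{align*}
\end{proposition}

\begin{proof}
Let $\gamma>\eta$, and let $x$ be the path from Lemma \ref{path}. Since $f(x(t))$
is continuous, every number in the displayed interval equals $f(y)=V_{0}(y)$ for
some limit point $y$ of $x$. By Lemma \ref{lyap}, it lies in $A_{2\gamma}$. Next,
fix a limit point $y$ and let $\lambda$ run through $[0,1]$. The values
$V_{\lambda}(y)$ fill an interval contained in $A_{2\gamma}$, whence
\begin{align*}
	\frac{1}{2C}\big(\|\nabla f(y)\|-2\gamma\big)_{+}^{2}\leq m(A_{2\gamma}).
\end{align*}
Both claims follow on letting $\gamma\downarrow\eta$.
\end{proof}

\begin{proof}[Proof of Parts (ii), (iii) of Theorem \ref{thm}]
On $\Lambda_{Q}$, all quantities to be estimated are bounded by constants
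depending only on $f$ and $Q$. After enlarging $K_{Q}$ and $L_{Q}$, it therefore
suffices to treat $2\eta\leq 1$ in Part (ii) and $2\eta\leq\varepsilon_{0}$ in
Part (iii).

In Part (ii), Proposition \ref{yom} gives $m(A_{2\eta})\leq M(2\eta)^{q}$. Since
$2\eta\leq(2\eta)^{q/2}$, both bounds follow from Proposition \ref{core}.

In Part (iii), Proposition \ref{ana} shows that $m(A_{2\eta})\leq 4M(\#F)\eta$
and that every point of $A_{2\eta}$ is within $2M\eta$ of $f(\cS)$. Proposition
\ref{core} then gives the first two bounds. The third follows from the first and
(\ref{loj1}), with $r_{Q}=\mu/2$.
\end{proof}

\begin{remark}
The argument gives slightly more than Part (iii). Let $\nu\in(1,2]$ be a lower
bound for the finitely many exponents $\nu_{z}$ used in Proposition \ref{ana}.
That proposition remains true with $M\varepsilon^{\nu}$ in place of
$M\varepsilon$. Hence $\eta^{1/2}$ and $\eta$ in Part (iii) can be replaced with
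$\eta^{\nu/2}$ and $\eta^{\nu}$.
\end{remark}

\section*{Appendix}

This appendix justifies the last claim of Remark \ref{conv}. We construct a three
times differentiable function on $\mathbb{R}^{2}$ for which Part (ii), with
$q=1/2$, fails on $Q=U$.

We use a known form of Whitney's example (see \cite{norton}). There are an arc
$\Gamma$ and a $C^{1}$ function $w$ with $3/4$-H\"older gradient such that
$\nabla w=0$ on $\Gamma$, while $w$ equals $0$ and $1$ at the endpoints of
$\Gamma$. (Whitney's extension theorem, applied to the natural parameter of a
Koch arc of dimension $7/4$, produces such a function.) After scaling and cutting
off, $\Gamma$ and the support of $w$ lie in the open unit disc. The standard
mollification $w_{r}$ of $w$ at scale $r$ satisfies
$\|\nabla^{2}w_{r}\|\leq cr^{-1/4}$ everywhere and
$\|\nabla w_{r}\|\leq cr^{3/4}$ on $\Gamma$. With $\rho_{k}=4^{-k}$,
$r_{k}=\rho_{k}^{12}$ and $k_{0}$ large, put
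\begin{align*}
	f(\theta)=\sum_{k\geq k_{0}}\rho_{k}^{7}\,
	w_{r_{k}}\big(\rho_{k}^{-1}\theta-(2,0)\big).
\end{align*}
The terms have disjoint supports, so $f$ is smooth away from the origin. Near the
origin, $f$, $\nabla f$ and $\nabla^{2}f$ are all $O(\|\theta\|^{2})$, so $f$ is
three times differentiable there as well.

On the $k$-th copy of $\Gamma$, we have $\|\nabla f\|\leq c\rho_{k}^{15}$, and
the values of $f$ at its endpoints differ by at least $\rho_{k}^{7}/2$. Join
these endpoints by a polygonal line in $U\cap\{\|\nabla f\|<2c\rho_{k}^{15}\}$.
Let $\theta_{n}$ travel back and forth along this line, covering the length
$\alpha_{n}\rho_{k}^{15}$ at step $n$. Then (\ref{alg}) holds with $\zeta_{n}=0$
and $\eta\leq(2c+1)\rho_{k}^{15}$. Part (ii) would give
$\rho_{k}^{7}/2\leq K_{Q}(2c+1)^{1/2}\rho_{k}^{15/2}$, which is false for large
$k$.

\end{document}
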